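\documentclass[prd,preprint,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\fatg}{{\rm I}\!\Gamma}
\newcommand{\W}{{\cal W}}
\newcommand{\D}{{\cal D}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Gluon dynamics from an algebraic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The kinetic term of the Landau-gauge gluon propagator is known to obey a first-order differential equation, whose initial condition is fixed by excluding a pole. We show that the underlying Slavnov-Taylor identity contains a second such equation, with a displacement function of its own. Together, the two equations give the kinetic term and the running mass algebraically, with no integration and no initial condition, wherever a certain determinant is nonzero. We verify at one loop that this determinant does not vanish. We also obtain necessary and sufficient conditions for the decomposition into kinetic and mass terms to exist, and construct the corresponding pole-free vertex. The exact ultraviolet behavior of the integrating factor then yields a sum rule, which expresses the inverse propagator at the origin as a positively weighted integral of the known displacement function. Unless this sum rule holds, the squared running mass grows almost as fast as $q^2$. In particular, the negative displacement function extracted from lattice data is incompatible with a positive, decreasing running mass.
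\end{abstract}

\maketitle

\section{Introduction}

Lattice simulations have established that the Landau-gauge gluon propagator, $\Delta(q^2)$, is finite at the origin~\cite{CM,Bogolubsky}. This behavior is widely attributed to the Schwinger mechanism, triggered by longitudinally coupled massless poles in the vertices~\cite{Cornwall,AIMP}; for recent accounts, see~\cite{FPreview,Binosi26,Comitini}. In this context, the Euclidean propagator and the three-gluon vertex are often written as~\cite{AIMP,BIP}
\begin{equation}
\Delta^{-1}(q^2)=q^2J(q^2)+m^2(q^2)\,,\qquad \fatg_{\alpha\mu\nu}=\Gamma_{\alpha\mu\nu}+V_{\alpha\mu\nu}\,,
\label{dec}
\end{equation}
where $\Gamma$ has no poles, and $V$ is annihilated when all three legs are contracted with the projector $P_{\mu\nu}(q)=\delta_{\mu\nu}-q_\mu q_\nu/q^2$.

The two decompositions are linked by the Slavnov-Taylor identity (STI). For any function $K$, and $q+r+p=0$, let
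\begin{equation}
S^{p}_{\alpha\mu}[K]:=F(p^2)\left[K(r^2)P_{\mu\rho}(r)H_{\rho\alpha}(r,p,q)-K(q^2)P_{\alpha\rho}(q)H_{\rho\mu}(q,p,r)\right],
\label{S}
\end{equation}
where $F$ is the ghost dressing function and $H$ the ghost-gluon kernel. The STI reads $p_\nu\fatg_{\alpha\mu\nu}(q,r,p)=S^p_{\alpha\mu}[\Delta^{-1}]$. The functions $J$ and $m^2$ acquire a meaning through the hypothesis that
\begin{equation}
p_\nu\Gamma_{\alpha\mu\nu}(q,r,p)=S^p_{\alpha\mu}[K]\,,\qquad K(q^2):=q^2J(q^2)\,,
\label{partial}
\end{equation}
and likewise for the other two legs. We call Eqs.~\eqref{dec} and~\eqref{partial} a \emph{splitting}. The hypothesis underlies the nonperturbative Ball-Chiu construction~\cite{BC,AFFP} and has been used to interpret lattice data for the vertex~\cite{Facets,Pinto}.

Aguilar, Ferreira, and Papavassiliou showed that the term of Eq.~\eqref{partial} linear in $p$ is an ordinary differential equation (ODE) for $J$~\cite{Sum,ODE}. Exactly one of its solutions has no pole at the origin, and from this they concluded in~\cite{ODE} that the decomposition of $\Delta^{-1}$ is unique. Their argument needs the vertex at all momenta between zero and $q^2$, and it leaves open whether the selected solution satisfies the rest of Eq.~\eqref{partial}. Moreover, a positive and decreasing $m^2(q^2)$ emerged only after the integrating factor of the ODE had been adjusted.

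The same expansion was later applied to the full STI, without assuming a splitting. This exposed the displacement function $\C(q^2)$~\cite{Smoking}, which lattice inputs indicate to be negative~\cite{Lattice}. The mixed poles required by the STI were analyzed in~\cite{Poles}. The transversely projected STI also has a second tensor structure, which was set aside in~\cite{Smoking} because it is of higher order in $p$.

Here we keep both structures, to all orders in $q\cdot p$. Our results are the following.

{\it(i)} There is a second soft-gluon Ward identity, Eq.~\eqref{WI2}, valid with or without a splitting.

{\it(ii)} The two identities determine $J(q^2)$ and $m^2(q^2)$ from three-point data at that same $q^2$, through Eqs.~\eqref{Jalg} and~\eqref{malg}, provided that a determinant $\D(q^2)$ is nonzero. The no-pole condition is not used, and becomes a test.

{\it(iii)} A splitting exists if and only if $K(0)=0$ and two functional equations hold. In that case $\Gamma$ and $V$ are unique as well.

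{\it(iv)} The ratio $m^2(q^2)/q^2$ obtained from the ODE falls off as a power if and only if $\C$ obeys the sum rule~\eqref{sumrule}. A nonpositive $\C$ cannot do so.

These results involve no truncation, and rest on the regularity and ultraviolet assumptions stated in Secs.~\ref{sec:two}, \ref{sec:exist}, and~\ref{sec:uv}. The nonvanishing of $\D$ is a dynamical question, which we settle only in the loop expansion with a massive gluon.

The paper proceeds as follows. Sec.~\ref{sec:two} contains the derivation of the identities, which are solved in Sec.~\ref{sec:alg}. Existence is treated in Sec.~\ref{sec:exist}, and the determinant is computed in Sec.~\ref{sec:loop}. In Sec.~\ref{sec:uv} we obtain the ultraviolet form of the integrating factor, and in Sec.~\ref{sec:mass} the sum rule and its consequences. Our conclusions are given in Sec.~\ref{sec:conc}.

\section{\label{sec:two}Two Ward identities from one STI}

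We set $x=q^2$, $y=r^2$, $z=p^2$, and $F_0=F(0)$, and write $\simeq$ for equality up to terms proportional to $q_\alpha$ or $r_\mu$. In particular,
\begin{equation}
r_\alpha\simeq-p_\alpha\,,\qquad q_\mu\simeq-p_\mu\,.
\label{mod}
\end{equation}
Six of the fourteen tensors of the vertex survive, and we may write
\begin{equation}
\fatg_{\alpha\mu\nu}\simeq G_{\alpha\mu\nu}+p_\nu\left(b_1\,\delta_{\alpha\mu}+b_4\,p_\alpha p_\mu\right),
\label{six}
\end{equation}
with
\begin{align}
G_{\alpha\mu\nu}:={}&a_1\,\delta_{\alpha\mu}(q-r)_\nu+a_2\,\delta_{\mu\nu}(r-p)_\alpha+a_3\,\delta_{\nu\alpha}(p-q)_\mu\nonumber\\
&-\tfrac14\,a_4\,(r-p)_\alpha(p-q)_\mu(q-r)_\nu\,.
\label{G}
\end{align}
The $a_i(x,y,z)$ are the four form factors of the transversely projected vertex~\cite{Eichmann}, which is the object simulated on the lattice~\cite{Pinto}. They are the same for $\fatg$ and $\Gamma$. The poles in $p^2$ reside in $b_1$ and $b_4$.

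Of the five form factors of the ghost-gluon kernel, in the notation of~\cite{ODE}, only those of $\delta_{\alpha\mu}$ and $r_\alpha q_\mu$ survive:
\begin{equation}
H_{\alpha\mu}(q,p,r)\simeq A_1(x,y,z)\,\delta_{\alpha\mu}+A_4(x,y,z)\,p_\alpha p_\mu\,.
\label{H}
\end{equation}
Longitudinal poles on the gluon leg of $H$, if present, drop out. Both form factors are defined by the correlation function considered in Sec.~V of~\cite{ODE}, whose reducible part is proportional to $q_\alpha$.

Besides the STI, we assume the following.

{\it(a)} $F_0$ and $\Delta(0)$ are finite and positive. So is the constant $Z_1$ in Taylor's theorem~\cite{Taylor}, $H_{\alpha\mu}(q,0,-q)=Z_1\delta_{\alpha\mu}$, which is denoted by $\widetilde Z_1$ in~\cite{ODE}.

{\it(b)} For $x,y>0$, the functions $a_i$, $A_1$, $A_4$, $zb_1$, and $zb_4$ have limits as $z\to0$, locally uniformly and together with their derivatives in $x$ and $y$. Terms such as $z\ln z$ are allowed. For the pole-free vertex $\Gamma$, the limits of the $zb_i$ vanish.

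{\it(c)} The derivative of $\Delta^{-1}(x)$, and the functions $L(x)$ and $\W(x)/x$ defined below, are integrable at $x=0$. This accommodates the logarithms produced by ghost loops.

We indicate the limit $z\to0$ by omitting the third argument. For $x\neq y$ it involves a continuation to lightlike $p$, as does the definition of the residues $\rho_i(x,y):=\lim_{z\to0}zb_i$.

Let us contract Eq.~\eqref{G} with $p_\nu$. Using $p\cdot(q-r)=y-x$ and Eq.~\eqref{mod}, we obtain $p_\nu G_{\alpha\mu\nu}\simeq T_1\delta_{\alpha\mu}+T_4\,p_\alpha p_\mu$, where
\begin{equation}
T_1:=(y-x)\,a_1\,,\qquad T_4:=2(a_3-a_2)+(y-x)\,a_4\,.
\label{T}
\end{equation}
As a check, the conserved vertex generated by the cube of the field strength has $(a_1,a_2,a_3,a_4)\propto(z,x,y,-2)$, and gives $T_1=T_4=0$ at $z=0$.

We now insert Eq.~\eqref{H} into Eq.~\eqref{S}, match the two tensors, and let $z\to0$. The full STI gives, for $i=1,4$,
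\begin{equation}
T_i(x,y)+\rho_i(x,y)=F_0\left[\Delta^{-1}(y)A_i(y,x)-\Delta^{-1}(x)A_i(x,y)\right].
\label{conefull}
\end{equation}
In Eq.~\eqref{partial} there are no residues, and we find instead
\begin{equation}
T_i(x,y)=F_0\left[K(y)A_i(y,x)-K(x)A_i(x,y)\right].
\label{cone}
\end{equation}
No longitudinal form factor appears in these two functional equations.

Next, set $x=s-\delta$ and $y=s+\delta$. Both sides of Eq.~\eqref{cone} are odd in $\delta$, and for every odd $n$ the Leibniz rule yields
\begin{equation}
\partial_\delta^{\,n}T_i\big|_{\delta=0}=2F_0\sum_{k=0}^{n}\binom{n}{k}K^{(k)}(s)\left[(\partial_x-\partial_y)^{n-k}A_i\right]_{x=y=s}.
\label{tower}
\end{equation}
Thus $K$ obeys two infinite sequences of ODEs, each starting with an equation of first order. To write these two down, we define the following functions, all evaluated at $y=x$ and $z\to0$:
\begin{align}
L&:=a_1\,, & M&:=a_4+(\partial_y-\partial_x)(a_3-a_2)\,,\nonumber\\
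\W&:=x\,(\partial_x-\partial_y)A_1\,, & A&:=A_4\,,\qquad U:=(\partial_x-\partial_y)A_4\,.
\label{defs}
\end{align}
Here $L$ is the soft-gluon form factor, called $L^{\rm asym}$ in~\cite{ODE}. Since $A_1(x,x)=Z_1$ is constant, we have $\W=-2x\,\partial_yA_1=-q_\rho\,\partial A_1/\partial p_\rho$, which is the definition used there. The case $n=1$ of Eq.~\eqref{tower} becomes
\begin{align}
L&=F_0\left[Z_1K'+\frac{\W}{x}K\right],
\label{ode1}\\
M&=F_0\left[A\,K'+U\,K\right].
\label{ode2}
\end{align}
Equation~\eqref{ode1} is the ODE of~\cite{Sum,ODE}, while Eq.~\eqref{ode2} is, to our knowledge, new.

The same step applied to Eq.~\eqref{conefull}, with $\C_i(x):=-\lim_{y\to x}\rho_i(x,y)/(y-x)$, gives
\begin{align}
\C_1&=L-F_0\left[Z_1(\Delta^{-1})'+\frac{\W}{x}\Delta^{-1}\right],
\label{WI1}\\
\C_4&=M-F_0\left[A\,(\Delta^{-1})'+U\Delta^{-1}\right].
\label{WI2}
\end{align}
Equation~\eqref{WI1} coincides, sign included, with Eq.~(5) of~\cite{Lattice}, so $\C_1=\C$. Equation~\eqref{WI2} gives access to the residue of the second tensor structure, denoted by $C_5$ in~\cite{Smoking} and $V_2$ in~\cite{Poles}.

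Note that Eqs.~\eqref{defs}--\eqref{WI2} require no analytic continuation. The derivatives may be taken at $x=y$ and small $z>0$, which is an interior point of the Euclidean domain, with $z\to0$ afterwards.

\section{\label{sec:alg}Algebraic solution without an initial condition}

At fixed $x$, Eqs.~\eqref{ode1} and~\eqref{ode2} form a linear system for the numbers $K'(x)$ and $K(x)$. Up to the factor $F_0^2$, its determinant is
\begin{equation}
\D(x):=Z_1U(x)-\frac{A(x)\W(x)}{x}\,,
\label{D}
\end{equation}
which depends only on the ghost-gluon kernel. Subtracting $A$ times Eq.~\eqref{ode1} from $Z_1$ times Eq.~\eqref{ode2} eliminates $K'$. Wherever $\D\neq0$, therefore,
\begin{equation}
J(x)=\frac{Z_1M(x)-A(x)L(x)}{F_0\,x\,\D(x)}\,.
\label{Jalg}
\end{equation}

The mass is obtained in the same way. Combining Eqs.~\eqref{ode1}--\eqref{WI2} with $m^2=\Delta^{-1}-K$, we have
\begin{equation}
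-\C=F_0\left[Z_1(m^2)'+\frac{\W}{x}m^2\right],\qquad -\C_4=F_0\left[A\,(m^2)'+U m^2\right].
\label{odem}
\end{equation}
The first of these is equivalent to Eq.~(4.16) of~\cite{Sum}, with its source now recognized as the displacement function. Eliminating the derivative gives
\begin{equation}
F_0\,\D(x)\,m^2(x)=A(x)\,\C(x)-Z_1\,\C_4(x)\,.
\label{malg}
\end{equation}
The running mass is thus a linear combination of the two displacement functions at the same momentum.

To compare with~\cite{ODE}, recall that the general solution of Eq.~\eqref{ode1} is
\begin{equation}
K(x)=\frac{1}{\sigma(x)}\left[K(0)+\frac{1}{F_0Z_1}\int_0^x\!dt\,\sigma(t)L(t)\right],\qquad
\sigma(x):=\exp\int_0^x\!dt\,\frac{\W(t)}{Z_1t}\,,
\label{gen}
\end{equation}
and that the prescription of~\cite{ODE} is $K(0)=0$. If $\D(x_0)\neq0$ at \emph{a single point} $x_0$, this constant is no longer at our disposal, since Eq.~\eqref{Jalg} requires
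\begin{equation}
K(0)=\left[\frac{\sigma\,(Z_1M-AL)}{F_0\D}\right]_{x_0}-\frac{1}{F_0Z_1}\int_0^{x_0}\!dt\,\sigma(t)L(t)\,.
\label{K0}
\end{equation}
Equation~\eqref{gen} then fixes $K$ everywhere, including at any zeros of $\D$. Uniqueness consequently holds among \emph{all} functions $J$, with or without a pole. The absence of a pole becomes the prediction that the r.h.s.\ of Eq.~\eqref{K0} vanishes for every such $x_0$.

The exceptional case can be described exactly. Two solutions of Eq.~\eqref{cone} both satisfy Eq.~\eqref{ode1}, and so differ by $c/\sigma(x)$. Substituting this difference into Eq.~\eqref{cone}, we see that $c\neq0$ is possible if and only if
\begin{equation}
\sigma(y)A_i(x,y)=\sigma(x)A_i(y,x)\,,\qquad i=1,4\,,
\label{degen}
\end{equation}
for all $x$ and $y$. The tree-level kernel satisfies this condition, so the constraint on $K(0)$ is invisible when $H$ is left undressed.

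\section{\label{sec:exist}Existence and uniqueness of the decomposition}

We next show that Eq.~\eqref{cone}, together with $K(0)=0$, exhausts the content of the splitting. In this section only, we take $H$ to be free of poles. We also assume that the ghost-gluon vertex, $p_\rho H_{\rho\mu}(p,q,r)$, has a finite limit as $z\to0$ that is not identically zero. A tensor is called pole-free if $z$ times each of its form factors tends to zero at fixed $x,y>0$, and likewise in the other two channels.

The cyclic permutations of Eq.~\eqref{S} are
\begin{align}
S^q_{\mu\nu}[K]&=F(x)\left[K(z)P_{\nu\rho}(p)H_{\rho\mu}(p,q,r)-K(y)P_{\mu\rho}(r)H_{\rho\nu}(r,q,p)\right],\nonumber\\
S^r_{\nu\alpha}[K]&=F(y)\left[K(x)P_{\alpha\rho}(q)H_{\rho\nu}(q,r,p)-K(z)P_{\nu\rho}(p)H_{\rho\alpha}(p,r,q)\right].
\label{Sqr}
\end{align}
For these to be contractions of a single tensor, we need
\begin{equation}
r_\mu S^p_{\alpha\mu}[K]=p_\nu S^r_{\nu\alpha}[K]
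\label{compat}
\end{equation}
and its permutations. Each side of Eq.~\eqref{compat} is $K(x)$ times an expression independent of $K$. For $K=\Delta^{-1}$, both sides equal $r_\mu p_\nu\fatg_{\alpha\mu\nu}$. Hence Eq.~\eqref{compat} holds for every $K$; it is the constraint on $H$ found by Ball and Chiu~\cite{BC}.

Given any $K$, let $R^p_{\alpha\mu}:=S^p_{\alpha\mu}[K]-p_\nu G_{\alpha\mu\nu}$, and define $R^q$ and $R^r$ analogously. These remainders also satisfy Eq.~\eqref{compat}. Consider
\begin{equation}
\Gamma^K_{\alpha\mu\nu}:=G_{\alpha\mu\nu}+\frac{q_\alpha}{x}R^q_{\mu\nu}
+\frac{r_\mu}{y}P_{\alpha\alpha'}(q)R^r_{\nu\alpha'}
+\frac{p_\nu}{z}P_{\alpha\alpha'}(q)P_{\mu\mu'}(r)R^p_{\alpha'\mu'}\,.
\label{GK}
\end{equation}
By the compatibility relations, the contraction of the last three terms with $p_\nu$ is
\begin{equation}
\left\{[1-P(q)]+P(q)[1-P(r)]+P(q)P(r)\right\}R^p=R^p\,,
\end{equation}
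where $P(q)$ acts on $\alpha$ and $P(r)$ on $\mu$. Their contraction with $r_\mu$ is $\{[1-P(q)]+P(q)\}R^r=R^r$, and that with $q_\alpha$ is $R^q$. Thus $\Gamma^K$ satisfies all three identities~\eqref{partial}, and it has the same transverse projection as $\fatg$.

A tensor is determined by its transverse projection and its three contractions. Therefore $\Gamma^K$ is the only candidate for $\Gamma$, and it inherits the Bose symmetry of these data. It remains to decide when it is pole-free, for which it suffices to examine $z\to0$.

Suppose first that $\Gamma^K$ is pole-free. Then Eq.~\eqref{cone} holds, by Sec.~\ref{sec:two}, and $K(0)$ is finite, by Eq.~\eqref{gen}. The contraction $q_\alpha\Gamma^K_{\alpha\mu\nu}=S^q_{\mu\nu}$ must also be pole-free, whereas Eq.~\eqref{Sqr} gives
\begin{equation}
z\,S^q_{\mu\nu}\;\to\;-F(x)\,K(0)\,p_\nu\,p_\rho H_{\rho\mu}(p,q,r)\,.
\label{mixed}
\end{equation}
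Hence $K(0)=0$. This is the argument by which mixed poles were shown to be unavoidable in the full vertex~\cite{Poles}.

Conversely, suppose that Eq.~\eqref{cone} holds and $K(0)=0$. The first term of Eq.~\eqref{GK} is regular, by {\it(b)}. The second and third have no pole, by Eq.~\eqref{mixed} and its analogue for $S^r$. In the fourth, the coefficients of $\delta_{\alpha'\mu'}$ and $p_{\alpha'}p_{\mu'}$ in the projected $R^p$ tend to the differences between the two sides of Eq.~\eqref{cone}, which vanish. So $\Gamma^K$ is pole-free.

We conclude that \emph{a splitting exists if and only if Eq.~\eqref{cone} has a solution with $K(0)=0$. In that case $J$, $m^2$, $\Gamma=\Gamma^K$, and $V=\fatg-\Gamma^K$ are all unique.}

\section{\label{sec:loop}One-loop determination of $\D(q^2)$}

We now compute $\D$ to first order in $\kappa:=g^2C_{\rm A}/16\pi^2$. We use tree-level vertices, a massless ghost, the gluon propagator $P_{\mu\nu}(\ell)/(\ell^2+m_0^2)$, and $Z_1=1$. To show that $\D$ is not identically zero, it suffices to find the coefficient of $\Lambda:=\ln(x/m_0^2)$ for $x\gg m_0^2$.

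There are two diagrams, called $(d_1)$ and $(d_2)$ in~\cite{ODE}. In both, the incoming ghost emits a gluon of momentum $\ell$; the external gluon then attaches either to the ghost or to that gluon. Each has the color factor $C_{\rm A}/2$, and
\begin{equation}
H_{\alpha\mu}(q,p,r)\simeq\delta_{\alpha\mu}+\frac{g^2C_{\rm A}}{2}\int\!\frac{d^4\ell}{(2\pi)^4}\,
\frac{P_{\lambda\rho}(\ell)\,p_\rho}{(\ell^2+m_0^2)(p-\ell)^2}\,h_{\lambda\alpha\mu}(\ell)\,,
\label{H1}
\end{equation}
where, with $t=\ell+r$,
\begin{equation}
h_{\lambda\alpha\mu}(\ell)=\frac{\delta_{\lambda\alpha}(p-\ell)_\mu}{(p+r-\ell)^2}
+\frac{P_{\alpha\beta}(t)\,\Gamma^{(0)}_{\beta\mu\lambda}(-t,r,\ell)}{t^2+m_0^2}\,.
\label{h}
\end{equation}
Here $\Gamma^{(0)}$ is Eq.~\eqref{G} with $a_1=a_2=a_3=1$ and $a_4=0$.

The integral converges in the ultraviolet. The singularities of $h$ are integrable even for $m_0=0$, and a shift of $\ell$ keeps derivatives with respect to $p$ from acting on them. For small $p$, a logarithm of $m_0$ can therefore arise only near $\ell=0$. We isolate this region with a smooth cutoff, inside which $h$ is smooth.

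Using $2p\cdot\ell=\ell^2+z-(p-\ell)^2$, we have
\begin{equation}
P_{\lambda\rho}(\ell)\,p_\rho=\Big(p-\frac{\ell}{2}\Big)_\lambda+\frac{(p-\ell)^2}{2\ell^2}\,\ell_\lambda-\frac{z}{2\ell^2}\,\ell_\lambda\,.
\label{three}
\end{equation}
The second term cancels the ghost propagator and leaves an integrand of order $|\ell|^{-3}$, so its integral is finite at $m_0=0$. The third contributes $O(z\ln z)$ to the form factors at fixed $m_0$, and disappears as $z\to0$. In the first term we combine denominators,
\begin{equation}
\frac{1}{(\ell^2+m_0^2)(p-\ell)^2}=\int_0^1\frac{du}{\left[k^2+(1-u)m_0^2+u(1-u)z\right]^2}\,,\qquad k=\ell-up\,,
\end{equation}
expand the remaining smooth factor to any finite order in $p$, and set $z=0$. The $k$ integration then gives $\Lambda/16\pi^2$ times that factor at $k=0$, plus terms bounded as $m_0\to0$. Thus, up to terms without the logarithm,
\begin{equation}
H_{\alpha\mu}\simeq\delta_{\alpha\mu}+\frac{\kappa\Lambda}{2}\int_0^1\!du\,\Big(1-\frac u2\Big)\,p_\lambda h_{\lambda\alpha\mu}(up)\Big|_{m_0=0}\,.
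\label{Hlog}
\end{equation}

At $\ell=up$ and $z=0$ we have $2p\cdot r=x-y$, and the denominators in Eq.~\eqref{h} become
\begin{equation}
t^2=X:=ux+(1-u)y\,,\qquad (p+r-\ell)^2=\bar X:=(1-u)x+uy\,.
\end{equation}
Furthermore,
\begin{equation}
p_\lambda\Gamma^{(0)}_{\beta\mu\lambda}(-t,r,up)=(y-x)\delta_{\beta\mu}+p_\mu(t-2up)_\beta+p_\beta(r+2up)_\mu\,.
\end{equation}
The terms in $p_\beta p_\mu$ cancel, while $t_\beta$ and $r_\mu$ are projected out. Finally, $t_\alpha\simeq-(1-u)p_\alpha$ and $t_\mu\simeq up_\mu$, so that
\begin{equation}
p_\lambda h_{\lambda\alpha\mu}(up)\simeq\frac{1-u}{\bar X}\,p_\alpha p_\mu+\frac{y-x}{X}\left[\delta_{\alpha\mu}+\frac{u(1-u)}{X}\,p_\alpha p_\mu\right].
\end{equation}
To logarithmic accuracy, and to every order in $y-x$, we obtain
\begin{align}
A_1(x,y)&=1+\frac{\kappa\Lambda}{2}\int_0^1\!du\,\Big(1-\frac u2\Big)\frac{y-x}{X}\,,\nonumber\\
A_4(x,y)&=\frac{\kappa\Lambda}{2}\int_0^1\!du\,\Big(1-\frac u2\Big)(1-u)\left[\frac{1}{\bar X}+\frac{u(y-x)}{X^2}\right].
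\label{A14}
\end{align}

At $y=x$, the last square bracket equals $1/x$, and its derivative $\partial_x-\partial_y$ equals $[-(1-2u)-2u]/x^2=-1/x^2$. Since $\int_0^1(1-u/2)\,du=3/4$ and $\int_0^1(1-u/2)(1-u)\,du=5/12$, the logarithmic terms are
\begin{equation}
\W=-\frac34\,\kappa\Lambda\,,\qquad A=\frac{5\kappa\Lambda}{24\,x}\,,\qquad U=-\frac{5\kappa\Lambda}{24\,x^2}\,.
\label{WAU}
\end{equation}
The value of $\W$ will be confirmed independently in Sec.~\ref{sec:uv}. The product $A\W$ is of second order in $\kappa$, and hence
\begin{equation}
\D(x)=-\frac{5\kappa}{24\,x^2}\left[\ln\frac{x}{m_0^2}+O(1)\right]+O(\kappa^2)\,.
\label{D1}
\end{equation}
The first quantum correction therefore removes the degeneracy~\eqref{degen}.

The Curci-Ferrari model, in which $m_0$ is a parameter of the Lagrangian, shows that the new conditions are not implied by the ODE. Its three-gluon STI, Eq.~(20) of~\cite{PTW}, differs from ours only by terms proportional to $q_\alpha$ or $r_\mu$, and its one-loop kernel is Eq.~\eqref{H1}. Its vertices have no massless poles, so $\C=\C_4=0$. The prescription $K(0)=0$ then produces a pole-free solution of Eq.~\eqref{ode1}, with $m^2(x)=\Delta^{-1}(0)/\sigma(x)$. But Eq.~\eqref{malg} demands $\D\,m^2=0$, so this solution violates Eq.~\eqref{partial} already at order $\kappa$. The only solution of Eq.~\eqref{cone} is $K=\Delta^{-1}$, and the model admits no splitting.

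\section{\label{sec:uv}Ultraviolet behavior of $\W(q^2)$ and $\sigma(q^2)$}

We return to the Yang-Mills theory, and set ${\cal Z}(x):=x\Delta(x)$. The running couplings defined by the soft-gluon vertex and by the ghost-gluon vertex in Taylor kinematics are
\begin{equation}
\alpha_{3g}(x)=\alpha_s L^2(x){\cal Z}^3(x)\,,\qquad \alpha_T(x)=\alpha_sZ_1^2F^2(x){\cal Z}(x)\,.
\end{equation}
We assume that renormalization-group improved perturbation theory~\cite{CR} gives the leading behavior of $\Delta$, $F$, and $L$ as $x\to\infty$, namely
\begin{equation}
\frac{{\cal Z}L}{Z_1F}=\sqrt{\frac{\alpha_{3g}}{\alpha_T}}\to1\,,\qquad \frac{x{\cal Z}'}{\cal Z}\to0\,,\qquad F(x)\sim{\rm const}\times(\ln x)^{-9/44}\,.
\label{RG}
\end{equation}
We call a dimensionless function \emph{power-suppressed} if it is $O(x^{-\epsilon})$ for some $\epsilon>0$. Since the poles are absent to all orders of perturbation theory, we assume that $\C$ is power-suppressed.

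Equation~\eqref{WI1} may be written as $(\sigma\Delta^{-1})'=\sigma\,(L-\C)/(F_0Z_1)$. Dividing by $\sigma\Delta^{-1}$ and integrating, we find the exact representation
\begin{equation}
\sigma(x)=\frac{\Delta(x)}{\Delta(0)}\,e^{\tau(x)}\,,\qquad
\tau(x):=\frac{1}{F_0Z_1}\int_0^x\!dt\,\Delta(t)\left[L(t)-\C(t)\right].
\label{sigma}
\end{equation}
Its logarithmic derivative at large $x$ is
\begin{equation}
\frac{\W(x)}{Z_1}=-1+\frac{F(x)}{F_0}\sqrt{\frac{\alpha_{3g}}{\alpha_T}}+\frac{x{\cal Z}'}{\cal Z}-\frac{{\cal Z}\,\C}{F_0Z_1}\,.
\label{Wuv}
\end{equation}
By Eq.~\eqref{RG}, the last three terms tend to zero, and $x\tau'(x)=[F(x)/F_0][1+o(1)]$. Integrating over $\ln x$ gives
\begin{equation}
\W(x)\to-Z_1\,,\qquad \tau(x)\sim\frac{44}{35}\,\frac{F(x)}{F_0}\ln x\;\propto\;(\ln x)^{35/44}\,,\qquad \sigma(x)=x^{-1+o(1)}\,.
\label{asym}
\end{equation}

Thus $\W$, although purely a loop effect, does not vanish in the ultraviolet. At one loop, $F(x)/F_0=1-\frac34\kappa\Lambda$ to logarithmic accuracy, and Eq.~\eqref{Wuv} reduces to $\W=-\frac34\kappa\Lambda$, in agreement with the diagrammatic result~\eqref{WAU}.

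\section{\label{sec:mass}Determining $m^2(q^2)$}

\subsection{The sum rule}

Let $m^2(x)$ be the mass function of~\cite{ODE}, that is, the one obtained from Eq.~\eqref{gen} with $K(0)=0$. It is defined whether or not a splitting exists, and it satisfies the first of Eqs.~\eqref{odem}, or
\begin{equation}
(\sigma m^2)'=-\frac{\sigma\,\C}{F_0Z_1}\,,\qquad m^2(0)=\Delta^{-1}(0)\,.
\label{sm}
\end{equation}
By Eq.~\eqref{asym}, $\sigma\C=O(x^{-1-\epsilon+o(1)})$ is integrable at infinity. We may therefore write
\begin{equation}
m^2(x)=\frac{\cal R}{\sigma(x)}+\frac{1}{F_0Z_1\sigma(x)}\int_x^\infty\!dt\,\sigma(t)\C(t)\,,
\label{mfull}
\end{equation}
where ${\cal R}:=\Delta^{-1}(0)-(F_0Z_1)^{-1}\int_0^\infty dt\,\sigma\C$. The second term is $O(x^{1-\epsilon+o(1)})$, while the first has modulus $x^{1+o(1)}$ unless ${\cal R}=0$. Hence \emph{$m^2(x)/x$ is power-suppressed if and only if}
\begin{equation}
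\Delta^{-1}(0)=\frac{1}{F_0Z_1}\int_0^\infty\!dx\,\sigma(x)\,\C(x)\,.
\label{sumrule}
\end{equation}
Unlike the sum rule of~\cite{Sum}, this condition does not require a value of $J$ at the renormalization point. Using Eq.~\eqref{sigma}, it may also be written without $\W$,
\begin{equation}
\int_0^\infty\!dx\,\Delta(x)\,\C(x)\,e^{\tau(x)}=F_0Z_1\,.
\label{sumrule2}
\end{equation}

If the sum rule fails, then
\begin{equation}
m^2(x)\,\Delta(x)\sim{\cal R}\,\Delta(0)\,e^{-\tau(x)}\,.
\label{runaway}
\end{equation}
This is smaller than any power of the running coupling, but larger than any inverse power of $x$. The kinetic term has the correct perturbative tail in either case, so that tail cannot be used to test the solution.

If the sum rule holds, only the last term of Eq.~\eqref{mfull} remains. Suppose that $\C\sim c\,x^{-k}(\ln x)^{\gamma}$, with $k>0$. Since $x\sigma'/\sigma\to-1$, l'H\^opital's rule gives $\int_x^\infty dt\,\sigma\C\sim x\sigma\C/k$, and so
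\begin{equation}
m^2(x)\sim\frac{x\,\C(x)}{k\,F_0Z_1}\,.
\end{equation}
The behavior $m^2\sim1/x$ postulated in~\cite{ODE} is thus obtained for $k=2$, up to logarithms.

Finally, the second Ward identity allows us to derive the sum rule without any assumption on $m^2$. Suppose that $x\C_4$ is power-suppressed, that $xA$ grows more slowly than any power, and that
\begin{equation}
x^2\D(x)\ \text{is not power-suppressed.}
\label{N}
\end{equation}
The last two properties hold at one loop, by Eqs.~\eqref{WAU} and~\eqref{D1}. If a splitting exists, Eq.~\eqref{malg} shows that the product $(x^2\D)(m^2/x)$ is power-suppressed. For ${\cal R}\neq0$ we would have $|m^2|/x=x^{o(1)}$, contradicting~\eqref{N}. Under these conditions, therefore, \emph{every splitting satisfies the sum rule}.

\subsection{The sign of the displacement function}

The weight $\sigma$ is positive, so Eq.~\eqref{sumrule} requires $\C$ to be positive somewhere. If instead $\C\le0$ at all momenta, Eq.~\eqref{sm} yields
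\begin{equation}
m^2(x)\;\ge\;\frac{\Delta^{-1}(0)}{\sigma(x)}=\Delta^{-1}(x)\,e^{-\tau(x)}=x^{1-o(1)}\,.
\label{bound}
\end{equation}
In that case no splitting can have a bounded mass. Under the conditions of the preceding paragraph, no splitting exists at all.

There is also a local statement, which needs neither an initial condition nor any ultraviolet input. At any momentum where $\C<0$, $\W\le0$, and $m^2\ge0$, the first of Eqs.~\eqref{odem} gives
\begin{equation}
\frac{dm^2}{dx}=\frac{|\C|}{F_0Z_1}+\frac{|\W|\,m^2}{Z_1x}\;>\;0\,.
\label{local}
\end{equation}
The analysis of~\cite{Lattice} covers momenta from $0.3$ to $4.3$~GeV, and finds negative $\C$ and $\W$. If these signs are correct, then wherever they hold, \emph{no solution of the ODE has a mass that is both positive and decreasing}. Conversely, the decreasing masses obtained in~\cite{ODE} by adjusting $\sigma$, with $\W<0$, correspond to $\C>0$.

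\section{\label{sec:conc}Discussion and Conclusions}

We have reduced the partial STI of the three-gluon vertex to two functional equations and one condition at the origin. The ODE of~\cite{Sum,ODE} is the lowest term in the expansion of one of these equations. The lowest term of the other turns the determination of $J(q^2)$ and $m^2(q^2)$ into an algebraic problem, and fixes the constant that previously had to be chosen.

The same equations show that the existence of a splitting is a strong dynamical requirement. It fails in the Curci-Ferrari model. In Yang-Mills theory, a splitting with a decreasing positive mass conflicts with the reported sign of $\C$. This is not evidence against the Schwinger mechanism, since Eqs.~\eqref{conefull}, \eqref{WI1}, and~\eqref{WI2} do not rely on a splitting. It indicates that the residues of the poles cannot be parametrized by such a mass, which matters for vertices constructed from $J$.

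Two limitations should be kept in mind. First, we have established $\D\neq0$ and property~\eqref{N} only at one loop, and have not excluded a cancellation in the full theory. The existence criterion of Sec.~\ref{sec:exist}, the equivalence leading to Eq.~\eqref{sumrule}, and the inequalities~\eqref{bound} and~\eqref{local} do not depend on this point. Second, the lattice-based determination of $\C$ covers a finite range of momenta and uses a truncated equation for $\W$.

The new ingredients $M$, $A$, and $U$ are Euclidean limits of the same correlation functions that define $L$ and $\W$. They multiply higher powers of the soft momentum and will be harder to extract; we have not evaluated them numerically. Their determination would provide $\C_4$, a second signal of the Schwinger poles, and would allow the splitting to be tested through Eq.~\eqref{K0} with no adjustable parameter.

\end{document}
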